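# A short proof of almost positive curvature and strong inhomogeneity for generalized Eschenburg spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVito and West found infinitely many almost positively curved manifolds in each dimension $4n-1\ge 11$, and showed that for $n\ge6$ infinitely many of them are not homotopy equivalent to homogeneous spaces. We give a short proof of this theorem and of their classification of the cohomogeneity two examples. The curvature question reduces to two scalar equations, which are decided by looking at signs. The topological argument needs no classification of homogeneous spaces and works for all $n\geq3$.

## 1. Introduction

A Riemannian manifold is *almost positively curved* if all sectional curvatures are positive at the points of an open dense set. A manifold is *strongly inhomogeneous* if it is not homotopy equivalent to any homogeneous space.

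Let $n\ge2$ and $p,q_1,q_2\in\mathbb Z$, and put
$$q_3=p-q_1-q_2 .$$
The group $L$ of pairs
$$(l_1,l_2)=\big(\operatorname{diag}(z^p,1,\dots,1),\ \operatorname{diag}(z^{q_1},z^{q_2},A)\big),\qquad z\in S^1,\ A\in U(n-1),$$
acts on $U(n+1)$ by $g\mapsto l_1gl_2^{-1}$. The quotient $E=E_{p,q_1,q_2}$ is a circle quotient of the Stiefel manifold $V=U(n+1)/U(n-1)$ of orthonormal 2-frames.

An element $z$ fixes some frame exactly when $(z^{q_1},z^{q_2})$ is $(1,1)$, $(z^p,1)$ or $(1,z^p)$. So the action is free exactly when **$q_1,q_2,q_3$ are pairwise coprime**, which we assume. In particular, at most one $q_i$ is zero. Then $E$ is a closed simply connected manifold of dimension $4n-1$ with $\pi_2(E)=\mathbb Z$. Negating all the parameters does not change $E$. We give $E$ Wilking's metric, recalled in §2.

**Theorem 1.** *Let $n\ge3$. The manifolds $E_{p,1,1}$, $p\ge2$, are almost positively curved and pairwise not homotopy equivalent. All but $O(R^{5/6})$ of those with $p\le R$ are strongly inhomogeneous, where the constant depends on $n$.*

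**Theorem 2.** *Let $n\ge2$. Wilking's metric on $E_{p,q_1,q_2}$ is almost positively curved if and only if*

* **(a)** *$q_1,q_2,q_3$ are all $\ge0$ or all $\le 0$, or*
* **(b)** *$q_2$ and $q_3$ both lie in the closed interval with endpoints $0$ and $-q_1$,*

*with one exception: for $n\ge3$ and $(p,q_1,q_2)=\pm(0,1,0)$, it is not almost positively curved.*

### Previous results

The spaces with $n=2$ are due to Eschenburg [E]. Wilking [W] proved that $E_{0,q_1,q_2}$ admits almost positive curvature when $q_1q_2<0$. Tapp [T1] and Kerin [K] obtained quasi-positive curvature on the homogeneous and inhomogeneous generalized Eschenburg spaces, respectively. DeVito and Johnson [DJ] found open sets of points with zero-curvature planes when $n=2$.

The best previous results, and the only earlier proofs I know, are those of DeVito and West [DW]. Their Theorem 1.1 gives infinitely many almost positively curved examples for each $n\ge3$, and infinitely many strongly inhomogeneous ones for each $n\ge6$. Their Theorem 1.2 is Theorem 2, up to the correction below. They normalize so that $q_2>0$ or $(q_1,q_2)=(1,0)$. Then (a) reads "$p\ge q_1+q_2>0$ and $q_1\ge0$", and (b) reads "$0$ and $p$ lie between $q_2$ and $q_1+q_2$".

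### What is new

1. **A short curvature proof.** The proof in [DW] passes to a second metric and uses Kerin's five types of zero-curvature planes. It then derives a polynomial of degree four in each of two variables and works through a table of eleven cases, some of which rely on [W] and [DJ]. We use none of this. Linear algebra reduces the problem to the system (S) of §3, and §4 decides that system by signs.

2. **A simpler and stronger topological argument.** In place of Onishchik's classification results and a theorem of Hsiang and Su, we delete two nodes from a Dynkin diagram and count. This adds dimensions $11$, $15$ and $19$, and gives a set of $p$ of density one. Unlike [DW], we do not name individual strongly inhomogeneous examples.

3. **A correction.** According to [DW, Theorem 1.2], Wilking's metric on $E_{0,1,0}$ is never almost positively curved. This is true for $n\ge3$ but false for $n=2$; see the remarks in §4.

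The curvature proof uses only O'Neill's formula and the curvature formula for bi-invariant metrics. The standard facts on Lie groups needed for the topology are stated in §5.

## 2. The metric and its zero-curvature planes

This section is standard (compare [W], [T2], [DW, §2]); we include the proofs.

Let $G=U(n+1)$ and $K=U(1)\times U(n)$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, orthogonally for $\langle X,Y\rangle=-\operatorname{tr}XY$. Wilking's metric is obtained by Cheeger deforming both factors of $G\times G$ along $K$, submersing onto $G$ by $(g_1,g_2)\mapsto g_1^{-1}g_2$, and dividing by $L$.

A Cheeger deformation is the submersion metric for the multiplication $G\times K\to G$. So, up to scale, Wilking's metric is the submersion metric for
$$K\times G\times K\to E,\qquad (k_1,g,k_2)\mapsto[k_1gk_2].$$
Here the three factors carry the bi-invariant metric scaled by $\tau,1,\tau$, for some $\tau>0$. The fibres are the orbits of the action
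$$(k_1,g,k_2)\mapsto(l_1k_1a^{-1},\,agb^{-1},\,bk_2l_2^{-1})$$
of $K\times K\times L$. By O'Neill's formula, the curvature of $E$ is nonnegative.

Let $W=\operatorname{span}(e_3,\dots,e_{n+1})$. For $g\in G$ put $v=g^{-1}e_1$. Call a Hermitian matrix $X$ *horizontal* if
$$XW\perp W\qquad\text{and}\qquad p\,v^*Xv=q_1X_{11}+q_2X_{22}. \tag{1}$$

**Lemma 3.** *There is a zero-curvature plane at $[g]$ if and only if there is a real two-dimensional space $\sigma$ of commuting horizontal Hermitian matrices that contains a nonzero matrix with eigenvector $e_1$ and a nonzero matrix with eigenvector $v$.*

*Proof.* After left translation, the vertical vectors at $\gamma=(1,g,1)$ are
$$(l_1-a,\ \operatorname{Ad}_{g^{-1}}a-b,\ b-l_2),\qquad a,b\in\mathfrak k,\ (l_1,l_2)\in\mathfrak l.$$
Their orthogonal complement consists of the vectors
$$\hat X=\big(\tau^{-1}(\operatorname{Ad}_gX)_{\mathfrak k},\ X,\ \tau^{-1}X_{\mathfrak k}\big)$$
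with $\langle \operatorname{Ad}_gX,l_1\rangle=\langle X,l_2\rangle$ for all $(l_1,l_2)\in\mathfrak l$. This condition is (1) for $iX$.

By O'Neill's formula, a zero-curvature plane lifts to a plane with $[\hat X,\hat Y]=0$. Conversely, suppose $[\hat X,\hat Y]=0$. Then the surface $\gamma\exp(s\hat X+t\hat Y)$ is everywhere orthogonal to the fibres, because $\operatorname{Ad}_{\exp(s\hat X+t\hat Y)}$ fixes $\hat X$ and $\hat Y$. So the O'Neill term vanishes, and the projected plane has curvature zero.

If $[X,Y]=0$, then $[X_{\mathfrak k},Y_{\mathfrak k}]=-[X_{\mathfrak p},Y_{\mathfrak p}]$. Identify $X_{\mathfrak p},Y_{\mathfrak p}$ with vectors $x,y\in\mathbb C^n$. Their bracket vanishes exactly when $xy^*=yx^*$, that is, when $x,y$ are linearly dependent over $\mathbb R$. This says that a nontrivial real combination of $X,Y$ has eigenvector $e_1$. The same argument for $\operatorname{Ad}_gX,\operatorname{Ad}_gY$ gives the condition for $v$. ∎

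The criterion is invariant under conjugation by $U(1)\times U(1)\times U(n-1)$. So it depends only on the point
$$x=(x_1,x_2,x_3)=\big(|v_1|^2,\ |v_2|^2,\ 1-|v_1|^2-|v_2|^2\big)$$
of the standard triangle. Call $x$ *flat* if the criterion holds. We say that a statement holds for *generic* $x$ if it holds off the zero set of some nonzero polynomial in $x_1,x_2$.

The map $g\mapsto x$ is real analytic and onto the triangle, and $G$ is connected. Hence $E$ is almost positively curved if generic $x$ is not flat. It is not almost positively curved if the set of flat $x$ has an interior point.

## 3. Reduction to two equations

Take $v$ in $\mathbb C^3=\operatorname{span}(e_1,e_2,e_3)$, with $v_1\ne0$. Let $I_3$ be the orthogonal projection onto $\mathbb C^3$. For a unit vector $u\in\mathbb C^3$ put
$$Q(u)=q_1|u_1|^2+q_2|u_2|^2+q_3|u_3|^2,\qquad P_u=uu^*-|u_3|^2I_3 .$$
Since $p=q_1+q_2+q_3$, substitution in (1) gives
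$$P_u\text{ is horizontal}\iff Q(u)=p\,|u^*v|^2. \tag{2}$$

We will use the following observation.

$(*)$ If a horizontal matrix $Z$ is supported on $\mathbb C^3$ and is scalar on $u^\perp\cap\mathbb C^3$, then $Z$ is a multiple of $P_u$.

Indeed, $Z$ is a combination of $uu^*$ and $I_3$, and $Z_{33}=0$.

Matrices with a double eigenvalue already appear in [E] and [DJ]. The point here is that, generically and for every $n$, the plane $\sigma$ is spanned by two of them.

Given a unit vector $u=(0,u_2,u_3)$, put $u'=(0,-\bar u_3,\bar u_2)$ and
$$m=Q(u),\qquad m'=Q(u'),\qquad r=|u^*v|^2,\qquad r'=|u'^*v|^2 .$$
Then
$$m+m'=p-q_1,\qquad x_1+r+r'=1 .$$
Up to a phase, the unit vector in $\mathbb C^3$ orthogonal to $u$ and $v$ is
$$w=\big(\overline{u'^*v}\;e_1-\bar v_1u'\big)\big/\sqrt{x_1+r'} .$$
By (2), the matrices $P_u$ and $P_w$ are both horizontal exactly when $Q(u)=pr$ and $Q(w)=0$, that is,
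$$\boxed{\ m=pr,\qquad q_1r'+m'x_1=0.\ } \tag{S}$$

**Proposition 4.** *If (S) has a solution $u$, then $x$ is flat. The converse holds for generic $x$, provided that $n=2$, or $p\neq0$, or $q_1q_2\ne0$.*

*Proof.* The matrices $P_u,P_w$ are linearly independent and commute. They have eigenvectors $e_1$ and $v$, respectively. So Lemma 3 gives the first claim.

For the converse we may assume $v_1,v_2,v_3>0$. Let $\sigma$ be as in Lemma 3. Any $Y\in\sigma$ with eigenvector $e_1$ has the block form
$$Y=\begin{pmatrix}\mu&0&0\\0&\beta&y^*\\0&y&0\end{pmatrix},\qquad y\in W, \tag{3}$$
with respect to $\mathbb Ce_1\oplus\mathbb Ce_2\oplus W$.

**Step 1: generically, no nonzero $Y\in\sigma$ has both $e_1$ and $v$ as eigenvectors.** The two eigenvalues would agree, since $v_1\ne0$. The $W$-component of $Yv=\mu v$ gives $y\in\mathbb Ce_3$. By $(*)$, $Y$ is a multiple of $P_u$ with $u$ parallel to $(0,v_3,-v_2)$. Then (2) gives $q_2x_3+q_3x_2=0$, which fails for generic $x$.

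So $\sigma$ has a basis $X,Y$ with $Xv=\lambda v$ and $Y$ as in (3).

**Step 2: if $y\in\mathbb Ce_3$, then (S) has a solution.** Let $\nu\perp\mathbb C^3$, so that $Y\nu=0$. The vector $X\nu$ is orthogonal to $W$ and to $v$, so it is a multiple of $v_2e_1-v_1e_2$. Also $YX\nu=XY\nu=0$, whereas $Y(v_2e_1-v_1e_2)\ne0$ by (3). Hence $X\nu=0$. Thus both $X$ and $Y$ are supported on $\mathbb C^3$.

The vectors $e_1$ and $Xe_1$ are independent by Step 1, and both lie in the $\mu$-eigenspace of $Y$. By $(*)$, $Y$ is a multiple of $P_u$ with $u\perp e_1$. In the same way, using $v$ and $Yv$, the matrix $X$ is a multiple of $P_w$ with $w\perp v$. The projections $uu^*$ and $ww^*$ are distinct and commute, so $u\perp w$. Hence (S) holds. This finishes the proof when $n=2$.

**Step 3: if $p\ne0$ or $q_1q_2\neq0$, then generically $y\in\mathbb Ce_3$.** Suppose $y\notin\mathbb Ce_3$, and write
$$X=\begin{pmatrix}\alpha&\bar\gamma&\xi^*\\ \gamma&\delta&\eta^*\\ \xi&\eta&0\end{pmatrix}.$$
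Comparing blocks in $XY=YX$ gives
$$\eta y^*=y\eta^*,\qquad \beta\eta=\delta y,\qquad \mu\xi=\gamma y,\qquad y^*\xi=\gamma(\mu-\beta).$$
The first two equations give $\eta=ty$ and $\delta=t\beta$ with $t$ real. The $W$-component of $Xv=\lambda v$ is
$$v_1\xi+tv_2y=\lambda v_3e_3. \tag{4}$$
Multiplying by $\mu$ gives $(v_1\gamma+t\mu v_2)y=\lambda\mu v_3e_3$. Therefore
$$v_1\gamma=-t\mu v_2,\qquad\lambda\mu=0 .$$

If $t=0$, then $\gamma=0$ and $Xe_2=0$. So $\lambda v_2=e_2^*Xv=0$, and $\xi=0$ by (4). Then $e_1$ is an eigenvector of $X$, contrary to Step 1. We may therefore rescale $X$ so that $t=1$.

If $\lambda=\mu=0$, then $\gamma=0$ and $\xi\perp y$, so (4) forces $y=0$, a contradiction. Rescaling $X$ and $Y$ by a common factor, we may thus assume that $(\lambda,\mu)$ is $(1,0)$ or $(0,1)$.

The second and third coordinates of $Xv=\lambda v$ give
$$v_3y_3=(\lambda+\mu-\beta)v_2,\qquad v_1\xi_3=\lambda v_3-v_2y_3.$$
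Substitute these into the first coordinate (multiplied by $v_1$), and into (1) for $X$ and for $Y$. We get three linear equations in the two unknowns $\alpha,\beta$:
$$\begin{aligned}
x_1\alpha+x_2\beta&=\lambda(2x_1+2x_2-1)+2\mu x_2,\\
q_1\alpha+q_2\beta&=p\lambda,\\
(px_2+q_2)\beta&=2\lambda px_2+\mu(px_1+2px_2-q_1).
\end{aligned}$$
The determinant of the augmented matrix must vanish. For $(\lambda,\mu)=(1,0)$ and $(0,1)$, respectively, this says
$$\begin{aligned}
-q_1q_2+q_2(2q_1-p)x_1+q_1(2q_2-p)x_2+p(2q_1+2q_2-p)x_1x_2&=0,\\
-q_1q_2x_1+q_1(q_1+2q_2)x_2+pq_2x_1^2+p(2q_2-q_1)x_1x_2&=0 .
\end{aligned}$$
If $q_1q_2\ne0$, the first term of each polynomial is nonzero. Otherwise exactly one of $q_1,q_2$ vanishes and $p\ne0$. Then the linear part of the first polynomial and the last term of the second are nonzero. So both equations fail for generic $x$. ∎

## 4. Proof of Theorem 2

### Sufficiency

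The triples with $p=q_1q_2=0$ are $(p,q_1,q_2)=\pm(0,0,1)$ and $\pm(0,1,0)$. The first satisfies neither (a) nor (b). The second, for $n\geq 3$, is the stated exception. So Proposition 4 applies, and it suffices to show that (S) has no solution for generic $x$. Assume all $x_i>0$.

**Case (a).** The form $Q$ is semidefinite and at most one $q_i$ is zero. So $Q(w)=0$ forces $w$ to lie on a coordinate axis. This contradicts $w\perp v$.

**Case (b).** After changing signs, $q_1=-k<0$ and $0\le q_2,q_3\le k$. Hence $m,m'\in[0,k]$. If (S) holds, then
$$p(1-r)=p-m=m'-k\le0 .$$
Since $r<1$, we get $p\le0$. As $pr=m\ge0$, it follows that $m=0$. So $u$ lies on a coordinate axis, and $\{r,r'\}=\{x_2,x_3\}$. Then $p=0$ and $m'=k$, and the second equation of (S) gives $x_1\in\{x_2,x_3\}$. This fails for generic $x$.

### Necessity

Suppose neither (a) nor (b) holds. We find an open set of flat $x$.

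If $q_1=0$, then $q_2=-q_3$ and $p=0$. In this case $u=(0,1,1)/\sqrt2$ solves (S) for every $v$.

Otherwise we may assume $q_1=-k<0$. Let $a=\min(q_2,q_3)$ and $b=\max(q_2,q_3)$. Since (a) fails, $b>0$. Also $a<b$, since otherwise coprimality gives $a=b=1$ and (b) holds. So the open interval $J=(\max(a,0),\,b)$ is nonempty.

The segment from $k$ to $k+p=a+b$ meets $J$. Indeed, if both endpoints were $\ge b$, then (b) would hold. If both were $\le\max(a,0)$, then $a>0$ and $a+b\le a$, which is false. Hence $k+ps\in J$ for all $s$ in some open subinterval of $(0,1)$.

For these $s$, define a smooth function $\varphi(s)\in(0,\pi/2)$ by
$$q_2\sin^2\varphi+q_3\cos^2\varphi=k+ps,$$
and take $u=(0,\cos\varphi,\sin\varphi)$. Then $m'=k+ps>0$ and $m=p(1-s)$. The positive numbers
$$r=1-s,\qquad x_1=\frac{ks}{2k+ps},\qquad r'=\frac{(k+ps)s}{2k+ps}$$
have sum $1$ and satisfy (S). So for each $\theta\in(0,\pi)$, the vector
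$$v=\sqrt{x_1}\,e_1+\sqrt r\,u+e^{i\theta}\sqrt{r'}\,u'$$
gives a flat point. Its coordinates satisfy
$$\frac{\partial x_1}{\partial s}=\frac{2k^2}{(2k+ps)^2}>0,\qquad \frac{\partial x_1}{\partial\theta}=0,\qquad \frac{\partial x_2}{\partial\theta}=\sqrt{rr'}\,\sin2\varphi\,\sin\theta>0 .$$
So these flat points fill an open set.

### The exception

Let $n\ge3$ and $(p,q_1,q_2)=(0,1,0)$. Then (1) says that $XW\perp W$ and $X_{11}=0$. Any $x$ with $x_3>x_1$ and $x_2>0$ is represented by a real vector $v=(v_1,v_2,v_1,cv_2,0,\dots,0)$. The matrices
$$Z=e_1e_3^*+e_3e_1^*,\qquad Y=(1-c^2)e_2e_2^*+c\,(e_2e_4^*+e_4e_2^*)$$
are horizontal and independent, and they commute. Moreover $Ye_1=0$ and $(Y+Z)v=v$. By Lemma 3, all such $x$ are flat. ∎

### Remarks on the exceptional triples of [DW]

* The triple $(0,0,1)$ is covered by the necessity argument.

* For $(0,1,0)$, the matrix exhibited in [DW, Proposition 4.2] has nonzero $(3,3)$ entry, so it is not horizontal. When $n=2$, case (b) shows that the metric is almost positively curved. As a check, (S) is symmetric in the indices $2$ and $3$. Up to sign, this symmetry exchanges $E_{0,1,0}$ with Wilking's almost positively curved example $E_{0,-1,1}$.

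* The triple $(1,1,0)$ has $q_2=q_3=0$, so the action is not free. The assertion of [DW] still holds on the free part. Take a unit vector $u\in\mathbb C^3$ orthogonal to $e_1$ and $v$. The Hermitian form $Q(w)-p|w^*v|^2$ on $\mathbb C^3$ has trace zero and vanishes at $u$, so it vanishes at some unit vector $w\perp u$. By (2), $P_u$ and $P_w$ span a plane as in Lemma 3.

## 5. Proof of Theorem 1

As in [DW, §9], we compare the groups $H^{2n}$ and pass to a 2-connected circle bundle. Put
$$h_j(a,b)=a^j+a^{j-1}b+\dots+b^j.$$
The following formula is in [DW]; here is a direct proof.

**Lemma 5.** *We have $H^{2n}(E_{p,q_1,q_2};\mathbb Z)\cong\mathbb Z/\ell$, where $\ell=h_n(q_1,q_2)-p\,h_{n-1}(q_1,q_2)$.*

*Proof.* Let $\Lambda\to\mathbb{CP}^\infty$ be the universal line bundle, and put $t=c_1(\Lambda)$ and $F=\Lambda^p\oplus\mathbb C^n$. The space $E$ is homotopy equivalent to the Borel construction of the circle action on $V$. We build this by choosing the two frame vectors in turn.

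The first vector gives the sphere bundle $B$ of $\operatorname{Hom}(\Lambda^{q_1},F)$. Its cohomology agrees with $\mathbb Z[t]$ in degrees $\le2n$. The second gives the sphere bundle of the rank $n$ bundle $\operatorname{Hom}(\Lambda^{q_2},F/\Lambda^{q_1})$ over $B$, whose total Chern class is
$$\frac{(1-q_2t)^{n+1}+pt(1-q_2t)^n}{1+(q_1-q_2)t}.$$
By the binomial theorem, the coefficient of $t^j$ in $(1-bt)^{j+1}/(1+(a-b)t)$ is $(-1)^jh_j(a,b)$. So the Euler class is $\pm\ell t^n$, and the Gysin sequence finishes the proof. ∎

We use three standard facts about a compact connected Lie group $G$, now arbitrary.

* **(F1)** Rationally, $G$ is a product of $\operatorname{rank}G$ spheres $S^{2d-1}$. The numbers $d$ are its *degrees*. If $G$ is simple, the largest degree $h$ is one more than the height of the highest root, and that root involves every simple root. The degrees of $SU(j)$ are $2,\dots,j$, and for no other simple type is $h-1$ a degree. See [O] and [B, Plates I–IX].

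* **(F2)** The centralizer of a torus in $G$ is connected. For a suitable choice of simple roots of $G$, the simple roots of the centralizer form a subset of them.

* **(F3)** $G$ has only finitely many conjugacy classes of connected semisimple subgroups [R].

**Proposition 6.** *Fix $n\ge3$. Apart from finitely many homotopy types, every homogeneous space $M$ that is homotopy equivalent to some $E_{p,q_1,q_2}$ has $H^{2n}(M)\cong\mathbb Z/h_n(a,b)$ for some $a,b\in\mathbb Z$.*

*Proof.* **Setup.** Write $M=G/H$ with $G$ connected. Since $\pi_1(M)=0$, the group $H$ is connected. Passing to maximal compact subgroups preserves the homotopy type, so we may take $G$ compact. Then $\dim M=4n-1$.

Write $G'$ for the commutator subgroup of $G$, and likewise for other groups. The group $G'$ acts transitively, because the simply connected space $M$ fibres over the torus $G/G'H$ with connected fibres. So we may assume that $G$ is semisimple and simply connected, and acts with finite kernel. It preserves a Riemannian metric on $M$, so $\dim G\le\binom{4n}2$. This leaves finitely many groups $G$.

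We have $\pi_1(H)\cong\pi_2(M)\cong\mathbb Z$. So $H=H'S$, where $S$ is a central circle and $H'$ is semisimple and simply connected. Thus $N=G/H'$ is a 2-connected principal circle bundle over $M$, just as $V$ is over $E$. Both Euler classes generate $H^2\cong\mathbb Z$, so $N\simeq V$.

The space $V$ is an $S^{2n-1}$-bundle over $S^{2n+1}$. Hence $N$ has the integral homology and the rational homotopy groups of $S^{2n-1}\times S^{2n+1}$. By the homotopy sequence, $\pi_*(H')\otimes\mathbb Q\to\pi_*(G)\otimes\mathbb Q$ is injective, and
$$\text{the degrees of }G\text{ are those of }H'\text{ together with }n\text{ and }n+1. \tag{5}$$
In particular $\operatorname{rank}G=\operatorname{rank}H'+2$. Let $T\supset S$ be a maximal torus of the centralizer of $H'$. Then $\dim T$ is $1$ or $2$.

If $\dim T=1$, then $H=H'T$ is determined up to conjugacy by $(G,H')$. By (F3), this gives only finitely many spaces $M$.

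So let $\dim T=2$, and let $C$ be the centralizer of $T$. Then $H'\subset C'$, and $\operatorname{rank}C'\le\operatorname{rank}G-2=\operatorname{rank}H'$. The map $\pi_*(H')\otimes\mathbb Q\to\pi_*(C')\otimes\mathbb Q$ is injective, hence bijective. So $H'$ and $C'$ have the same dimension and are equal. By (F2), *the Dynkin diagram of $H'$ is that of $G$ with two nodes deleted.*

**Case 1: $G$ is simple.** By (F1), every degree of $H'$ is smaller than the largest degree $h$ of $G$. So (5) shows that $h=n+1$ and that $h-1$ is a degree. Hence $G=SU(n+1)$.

The diagram of $H'$ is a subdiagram of $A_n$ with $n-2$ nodes, and $n-1$ is a degree of $H'$. So this subdiagram is connected. Up to conjugacy, therefore, $C=S(U(1)\times U(1)\times U(n-1))$ and $H'=SU(n-1)$. Thus $N=V$, and $C/H'$ acts by multiplying the two frame vectors by unit scalars. It follows that $M=E_{0,a,b}$ for some $a,b$, and Lemma 5 applies.

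**Case 2: $G$ is not simple.** No simple factor of $G$ lies in $H'$, since the action has finite kernel. So there are exactly two factors, and each loses one node. Accordingly $N=N_1\times N_2$ and $C/H'=S_1\times S_2$, where the circle $S_i$ acts freely on $N_i$. By the Künneth formula, $N_1$ and $N_2$ are integral homology spheres, say of dimensions $2n-1$ and $2n+1$.

The Borel construction of $S_1$ on $N_1$ is homotopy equivalent to a manifold of dimension $2n-2$. So, as a homology sphere bundle over $\mathbb{CP}^\infty$, it has Euler class $\pm t^n$. Let $a$ be the degree of the projection $H/H'\to S_1$. The Borel construction of $H/H'$ on $N_1$ then has Euler class $\pm a^nt^n$. The further fibre $N_2$ does not affect cohomology in degrees $\le2n$. Hence $H^{2n}(M)\cong\mathbb Z/a^n=\mathbb Z/h_n(a,0)$. ∎

**Lemma 7.** *For $n\ge3$, only $O(R^{5/6})$ pairs $(a,b)\in\mathbb Z^2$ satisfy $0<|h_n(a,b)|\le R$.*

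*Proof.* If $n$ is even, the form $h_n$ is positive definite. So there are $O(R^{2/n})$ such pairs, and $n\ge4$.

If $n$ is odd, then
$$|h_n(a,b)|=|a+b|\,(a^{n-1}+a^{n-3}b^2+\dots+b^{n-1})\ge|a+b|\max(|a|,|b|)^{n-1}.$$
Since $a+b\ne0$, this gives $|a|\le R^{1/(n-1)}\le R^{1/2}$ and $|a+b|\le2R^{1/n}\le 2R^{1/3}$. ∎

*Proof of Theorem 1.* For $E_{p,1,1}$ we have $(q_1,q_2,q_3)=(1,1,p-2)$. For $p\ge2$ these numbers are pairwise coprime and nonnegative, so Theorem 2(a) gives almost positive curvature.

By Lemma 5, the group $H^{2n}(E_{p,1,1})$ has order $n(p-1)-1$. So the homotopy types are pairwise distinct. For $p\le R$ these orders are at most $nR$. By Proposition 6 and Lemma 7, only $O(R^{5/6})$ of these manifolds are homotopy equivalent to a homogeneous space. ∎
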